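\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\LARGE\bf On the number of maximal lattice-free polytopes}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.} In 2011, Averkov, Wagner and Weismantel proved that only finitely many $d$-dimensional polytopes, up to unimodular equivalence, are maximal among the lattice-free polytopes with vertices in $s^{-1}\mathbb Z^d$. The size of this finite list has remained unknown. For $s=1$, the best lower bounds come from counting Egyptian fractions. In this paper, by estimating the depth of lattice points in rational polytopes and by tilting the facets of a cross-polytope independently, we show that the logarithm of the size has exact order $d\,4^d\log(s+1)$, uniformly for all large $d$ and all $s$. We also obtain a new lower bound for the number of those members of the list which are maximal among all lattice-free convex sets.

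\bigskip
\noindent 2020 Mathematics Subject Classification. 52B20, 52C07, 90C11

\section*{1. Introduction}

A closed convex set in $\mathbb R^d$ is called {\it lattice-free} if its interior is nonempty and contains no point of $\mathbb Z^d$. For a positive integer $s$, an {\it $s$-polytope} is a full-dimensional polytope with vertices in $s^{-1}\mathbb Z^d$. Two sets are {\it equivalent} if one is mapped onto the other by an affine bijection preserving $\mathbb Z^d$. We write $v(P)$ for the volume of $P$ and ${\bf e}_1,{\bf e}_2,\ldots$ for the standard basis vectors. The notation $f\ll g$ means that $f\le cg$ for an {\it absolute} constant $c>0$, which depends neither on $d$ nor on $s$.

A lattice-free $s$-polytope is {\it weakly maximal} if it is not properly contained in a lattice-free $s$-polytope. It is {\it strongly maximal} if it is not properly contained in any lattice-free convex set. Let $\ell(d,s)$ and $m(d,s)$ denote the numbers of equivalence classes of weakly and of strongly maximal $s$-polytopes in $\mathbb R^d$, respectively. Clearly $m(d,s)\le\ell(d,s)$. These polytopes are of interest in mixed-integer optimization, since the cutting planes derived from maximal integral lattice-free polyhedra suffice for finite convergence \cite{DW,AKW}.

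In 2011, Averkov, Wagner and Weismantel \cite{AWW} asked how many shapes a maximal lattice-free polyhedron can have, given the dimension and the denominator of its vertices. They proved that $\ell(d,s)$ is finite and observed that their proof suggests rapid growth in $d$. Nill and Ziegler \cite{NZ} gave a second proof, which shows that every weakly maximal $s$-polytope $P$ satisfies
$$v(P)\le\left(8(d-1)(8s+7)^{2^{2d-1}}+1\right)^d.\eqno(1)$$
Listing all polytopes of such volume gives a triply exponential upper bound for $\ell(d,1)$. It is known that $\ell(3,1)=m(3,1)=12$ \cite{AWW,AKW} and that $\ell(d,1)>m(d,1)$ for $d\ge4$ \cite{NZ}.

Let $E(d)$ be the number of solutions of $1/a_1+\cdots+1/a_d=1$ in positive integers $a_1\le\cdots\le a_d$. Simplices with edges along the coordinate axes give $m(d,1)\ge E(d)$, and Averkov \cite{A} proved that
$$\ell(d+5,1)-m(d+5,1)\ge E(d).\eqno(2)$$
From a theorem of Konyagin \cite{K} he deduced that $\log\log\ell(d,1)\gg d/\log d$. Recently it was shown that $\log\log E(d)$ has order $d$; see \cite{O} and also \cite{BD}. On the other hand, $\log E(d)\ll2^d$ (see \cite{EP}), so this approach cannot give a lower bound for $\log\ell(d,1)$ of order larger than $2^d$.

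In Section 2 we study the depth of lattice points in $s$-polytopes and derive an upper bound for $\ell(d,s)$. In Section 3 we construct enough polytopes to match it. Together they give the following result.

\medskip\noindent
{\bf Theorem 1.} {\it There is an absolute constant $d_0$ such that, for all $d\ge d_0$ and $s\ge1$,}
$$d\,4^d\log(s+1)\ll\log\bigl(\ell(d,s)-m(d,s)\bigr)\le\log\ell(d,s)\ll d\,4^d\log(s+1).$$

In particular, $\log\log\ell(d,1)=d\log4+\log d+O(1)$, and $\ell(d,s)$ grows polynomially in $s$ when $d\ge d_0$ is fixed. The order has a simple meaning in both halves of the proof. A maximal polytope is determined by about $2^d$ halfspaces, each halfspace has about $d$ free coefficients, and each coefficient has about $2^d\log(s+1)$ digits.

The finiteness theorem of \cite{AWW} also covers unbounded polyhedra. Let $N(d,s)$ be the number of classes of inclusion-maximal lattice-free polyhedra $P\subset\mathbb R^d$ such that $sP$ is integral. By \cite[Proposition 3.1]{AWW}, each of them is equivalent to $P'\times\mathbb R^{d-k}$ for a weakly maximal $s$-polytope $P'\subset\mathbb R^k$. Hence $\ell(d,s)\le N(d,s)\le\sum_{k\le d}\ell(k,s)$. Since our upper bound holds in every dimension, we obtain the following consequence.

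\medskip\noindent
{\bf Corollary 1.} {\it For all $d\ge d_0$ and $s\ge1$,}
$$d\,4^d\log(s+1)\ll\log N(d,s)\ll d\,4^d\log(s+1).$$

For strongly maximal polytopes we do not determine the exact order. In Section 4 we prove the following bounds; the lower one is already beyond the reach of Egyptian fractions.

\medskip\noindent
{\bf Theorem 2.} {\it For all sufficiently large $d$ and all $s\ge1$,}
$$d\,2^d\log(s+1)\ll\log m(d,s)\ll d\,4^d\log(s+1).$$

\section*{2. Depth of lattice points in rational polytopes}

In this section we replace (1) by a bound of the form $\log v(P)\ll2^d\log(s+1)$, and then use it to count. The method of projecting a polytope and lifting a central lattice point goes back to Kannan and Lov\'asz \cite{KL}. Nill and Ziegler combined it with a centrality estimate of Pikhurko \cite{P}, whose exponent has order $4^d$. We need an exponent of order $2^d$, and obtain it by a direct induction.

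Let $Q\subset\mathbb R^k$ be a convex body. The {\it depth} of a point ${\bf y}\in Q$ is
$$\delta({\bf y},Q)=\max\{\delta\ge0:\ {\bf y}+\delta(Q-Q)\subseteq Q\}.$$
It is positive exactly when ${\bf y}$ is an interior point. We use two classical facts. First, the centroid ${\bf c}$ of $Q$ satisfies $-(Q-{\bf c})\subseteq k(Q-{\bf c})$, and therefore
$$\delta({\bf c},Q)\ge\frac1{k+1}.\eqno(3)$$
Second, let $\lambda_1\le\cdots\le\lambda_k$ be the successive minima of $Q-Q$ with respect to $\mathbb Z^k$. Minkowski's second theorem and the inequality $v(Q-Q)\ge2^kv(Q)$ give
$$\lambda_1\cdots\lambda_k\,v(Q)\le1.\eqno(4)$$
A {\it lattice projection} is a linear map $\pi:\mathbb R^k\to\mathbb R^{j}$ with $\pi(\mathbb Z^k)=\mathbb Z^{j}$. It maps $s$-polytopes to $s$-polytopes and interior points to interior points.

\medskip\noindent
{\bf Lemma 1.} {\it If ${\bf y}$ is an interior lattice point of an $s$-polytope $Q\subset\mathbb R^k$, then}
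$$\delta({\bf y},Q)\ge\frac1{k!\,s^k\,v(Q)}.$$

\noindent{\bf Proof.} Let $\langle{\bf u},{\bf x}\rangle\le b$ define a facet $F$ of $Q$, where ${\bf u}$ is a primitive integral vector. Let $\omega$ be the maximum of $\langle{\bf u},\cdot\rangle$ on $Q-Q$. The polytope $sQ$ contains a lattice simplex with base in $sF$ and apex at lattice distance $s\omega$ from the base. Hence $s\omega\le k!\,s^kv(Q)$. Since $b\in s^{-1}\mathbb Z$, we get
$$b-\langle{\bf u},{\bf y}\rangle\ge\frac1s\ge\frac{\omega}{k!\,s^kv(Q)}.$$
This holds for every facet, and the lemma follows.\hfill$\square$

\medskip\noindent
{\bf Lemma 2.} {\it Let $Q\subset\mathbb R^k$ be a convex body, $1\le j\le k$ and $0<\eta\le1$. Let ${\bf z}_1,\ldots,{\bf z}_j$ be linearly independent lattice points of $\frac{\eta}{2j(k+1)}(Q-Q)$, and let $\pi$ be a lattice projection whose kernel they span. If $j<k$, assume that $\pi(Q)$ contains a lattice point of depth at least $\eta$. Then $Q$ contains a lattice point of depth at least $\frac\eta{4(k+1)}$.}

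\medskip\noindent{\bf Proof.} Let ${\bf y}$ be the given lattice point of $\pi(Q)$, with ${\bf y}={\bf 0}$ if $j=k$. Let ${\bf c}$ be the centroid of $Q$. There is a point ${\bf q}\in Q$ with $\pi({\bf q})={\bf y}+\eta({\bf y}-\pi({\bf c}))$. The point ${\bf p}=({\bf q}+\eta{\bf c})/(1+\eta)$ satisfies $\pi({\bf p})={\bf y}$. By (3) and convexity,
$$\delta({\bf p},Q)\ge\frac{\eta}{(1+\eta)(k+1)}\ge\frac\eta{2(k+1)}.$$
The fibre $\pi^{-1}({\bf y})$ contains a lattice point. So it contains a lattice point ${\bf x}={\bf p}+\sum\theta_i{\bf z}_i$ with all $|\theta_i|\le\frac12$. Then ${\bf x}-{\bf p}\in\frac\eta{4(k+1)}(Q-Q)$, and ${\bf x}$ has the required depth.\hfill$\square$

\medskip
We now put $\eta_0=\frac12$ and, for $k\ge1$,
$$\eta_k=\frac{\eta_0\eta_1\cdots\eta_{k-1}}{s^k(2k+2)^{3k}},\qquad V_k=\frac{k!\,(2k+2)^k}{\eta_0\eta_1\cdots\eta_{k-1}}.$$
The numbers $S_k=-\log(\eta_0\cdots\eta_k)$ satisfy $S_k=2S_{k-1}+k\log s+3k\log(2k+2)$. Thus
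$$2^{-k}S_k\le\log2+\sum_{i=1}^\infty2^{-i}\bigl(i\log s+3i\log(2i+2)\bigr)\ll\log(s+1),$$
and consequently
$$\log V_k\ll2^k\log(s+1).\eqno(5)$$

\noindent
{\bf Lemma 3.} {\it Let $Q\subset\mathbb R^k$ be an $s$-polytope.

{\rm(i)} If $Q$ has an interior lattice point, then it has one of depth at least $\eta_k$.

{\rm(ii)} If $Q$ is lattice-free and weakly maximal, then $v(Q)\le V_k$.}

\medskip\noindent{\bf Proof.} We use induction on $k$. In both cases, every lattice projection $\pi(Q)$ of dimension between $1$ and $k-1$ has an interior lattice point. This is clear in (i). In (ii), suppose that $\pi(Q)$ were lattice-free, and take a nonzero lattice vector ${\bf z}$ in the kernel of $\pi$. Then $Q+[{\bf 0},{\bf z}]$ would be a larger lattice-free $s$-polytope. So the induction hypothesis (i) applies to all these projections.

Let $\lambda_1,\ldots,\lambda_k$ be the successive minima of $Q-Q$. We consider two cases.

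\smallskip\noindent
{\bf Case 1.} $\lambda_j\le\eta_{k-j}/(2j(k+1))$ for some $j$. By Lemma 2, $Q$ contains a lattice point of depth at least $\eta_{k-j}/(4(k+1))\ge\eta_k$. This proves (i), and shows that the case cannot occur in (ii).

\smallskip\noindent
{\bf Case 2.} $\lambda_j>\eta_{k-j}/(2j(k+1))$ for all $j$. Then (4) gives $v(Q)\le V_k$, which proves (ii). In (i), Lemma 1 shows that every interior lattice point has depth at least
$$\frac1{k!\,s^kV_k}=\frac{\eta_0\cdots\eta_{k-1}}{(k!)^2s^k(2k+2)^k}\ge\eta_k.$$
The lemma is proved.\hfill$\square$

\medskip
To count, we need a theorem of Lov\'asz \cite{L}, proved in full in \cite{BCCZ}: {\it every lattice-free convex set in $\mathbb R^d$ is contained in a maximal one, and a maximal one is a polyhedron with at most $2^d$ facets.} We also use the fact that closed halfspaces cut at most $(M+1)^{d+1}$ different subsets from a set of at most $M$ points in $\mathbb R^d$. This follows from Radon's theorem and the Sauer--Shelah lemma.

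\medskip\noindent
{\bf Lemma 4.} {\it For all $d\ge1$ and $s\ge1$ we have $\log\ell(d,s)\ll d\,4^d\log(s+1)$.}

\medskip\noindent{\bf Proof.} Let $P\subset\mathbb R^d$ be a weakly maximal $s$-polytope, and let $B$ be a maximal lattice-free set containing it. For ${\bf z}\in B\cap s^{-1}\mathbb Z^d$, the $s$-polytope ${\rm conv}(P\cup\{{\bf z}\})$ is lattice-free, so ${\bf z}\in P$. Therefore
$$sP\cap\mathbb Z^d=sB\cap\mathbb Z^d.\eqno(6)$$

Put $\Delta=d!\,s^dV_d$. As in \cite{LZ}, choose vertices ${\bf p}_0,\ldots,{\bf p}_d$ of $sP$ which span a simplex of maximal volume. By maximality, $sP$ is contained in the parallelepiped
$$\Pi={\bf p}_0+\sum_{i=1}^d[-1,1]\,({\bf p}_i-{\bf p}_0).$$
By Lemma 3, the matrix with columns ${\bf p}_i-{\bf p}_0$ has determinant at most $\Delta$ in absolute value. Hence $\Pi$ contains at most $3^d\Delta$ lattice points.

Replacing $P$ by an equivalent polytope, we may assume that this matrix is in Hermite normal form and that ${\bf p}_0\in\{0,\ldots,s-1\}^d$. The entries of the matrix then lie in $[0,\Delta]$. This leaves at most $s^d(\Delta+1)^{d^2}$ possibilities for $\Pi$.

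By (6), the set $sP\cap\mathbb Z^d$ is cut from $\Pi\cap\mathbb Z^d$ by $2^d$ closed halfspaces, not necessarily distinct. This set determines $P$. Thus
$$\ell(d,s)\le s^d(\Delta+1)^{d^2}\left(3^d\Delta+1\right)^{(d+1)2^d}.$$
By (5) we have $\log\Delta\ll2^d\log(s+1)$, and the lemma follows.\hfill$\square$

\section*{3. Proof of Theorem 1}

By Lemma 4, only the lower bound remains to be proved. We begin with a criterion for weak maximality.

Let $r$ be a positive integer and let $n\ge2$. For a polytope $K\subset\mathbb R^n$ we write
$$K[r]={\rm conv}\left(K\cap r^{-1}\mathbb Z^n\right).$$
A lattice-free polytope $K$ is called {\it $r$-blocked} if, for each facet $F$ of $K$, the polytope $F[r]$ is $(n-1)$-dimensional and has a point ${\bf z}_F\in\mathbb Z^n$ in its relative interior. For $r=1$, this notion and the next lemma are due to Averkov \cite{A}, who extracted them from \cite{NZ}.

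\medskip\noindent
{\bf Lemma 5.} {\it If $K$ is $r$-blocked, then $K$ is the largest lattice-free convex set containing $K[r]$. In particular, $K[r]$ is a weakly maximal $r$-polytope, it determines $K$, and it is strongly maximal if and only if $K$ is an $r$-polytope.}

\medskip\noindent{\bf Proof.} The polytope $K[r]$ is $n$-dimensional, and each $F[r]$ is one of its facets. A point ${\bf x}\notin K$ lies strictly beyond some facet $F$ of $K$. Then ${\bf z}_F$ is an interior point of ${\rm conv}(K[r]\cup\{{\bf x}\})$. This proves the first assertion. The others follow from it, since every $r$-polytope contained in $K$ is contained in $K[r]$.\hfill$\square$

\medskip
The next lemma halves the denominator at the cost of one dimension.

\medskip\noindent
{\bf Lemma 6.} {\it If $K\subset\mathbb R^n$ is $2r$-blocked, then the pyramid
$$K^\wedge={\rm conv}\bigl((2K\times\{0\})\cup\{2{\bf e}_{n+1}\}\bigr)$$
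is $r$-blocked. It is an $r$-polytope if and only if $K$ is a $2r$-polytope.}

\medskip\noindent{\bf Proof.} An interior lattice point of $K^\wedge$ would have last coordinate $1$. The section at this height is $K\times\{1\}$, so $K^\wedge$ is lattice-free.

The side facet over a facet $F$ of $K$ contains the pyramid with base $2F[2r]\times\{0\}$ and apex $2{\bf e}_{n+1}$. This pyramid is $n$-dimensional, has its vertices in $r^{-1}\mathbb Z^{n+1}$, and has $({\bf z}_F,1)$ in its relative interior.

For the base, take two different facets $F$ and $G$ of $K$. The points ${\bf z}_F$ and ${\bf z}_G$ lie in the relative interiors of different facets of $K[2r]$, so their midpoint is interior to $K[2r]$. Hence $({\bf z}_F+{\bf z}_G,0)$ lies in the relative interior of $2K[2r]\times\{0\}$, as required. The last assertion is clear.\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem 1.} Let $d\ge7$, $k=d-3$ and $n=k+1$. We use a sequence of Sylvester type, as is usual for lattice polytopes of large volume \cite{ZPW,LZ}. Define
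$$t_1=s+1,\qquad t_{i+1}=t_i(t_i+1),$$
$$w_1=\frac{s+1}s,\qquad w_i=t_{i-1}+1\quad(2\le i\le k),\qquad w_n=t_k.$$
Then $w_1<\cdots<w_n$, and all $w_i$ lie in $s^{-1}\mathbb Z$. Induction gives $1-\sum_{i\le j}1/w_i=1/t_j$ for $j\le k$, and so
$$\sum_{i=1}^n\frac1{w_i}=1.\eqno(7)$$
Put $A=t_{k-2}$. This is an even integer with $A\ge(s+1)(s+2)\ge6$, and
$$w_n=Aw_{k-1}w_k,\qquad w_{k-1}=A+1\ge k-1,\qquad A\ge(s+1)^{2^{k-3}}.\eqno(8)$$
Let $J$ be the set of even integers in $[-A/2,A/2]$. Then
$$|J|\ge A/2\ge\sqrt A\ge(s+1)^{2^{k-4}}.\eqno(9)$$

Let $\mathcal A$ be the set of all maps $a:\{-1,1\}^k\to J^{k-1}$. For $a\in\mathcal A$ and $\sigma\in\{-1,1\}^n$, write $a_i(\sigma)$ for the $i$-th entry of $a(\sigma_1,\ldots,\sigma_k)$. We define
$$\alpha_\sigma({\bf x})=\sum_{i=1}^{k-1}a_i(\sigma)x_i,\qquad f_\sigma({\bf x})=\sum_{i=1}^n\frac{\sigma_ix_i}{w_i}+\frac{\sigma_n\alpha_\sigma({\bf x})}{w_n},$$
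$$R_a=\left\{{\bf x}\in\mathbb R^n:\ f_\sigma({\bf x})\le1\ \mbox{for all}\ \sigma\in\{-1,1\}^n\right\}.$$
Note that $\alpha_\sigma$ depends neither on $\sigma_n$ nor on $x_n$. For $a=0$, the set $R_a$ is the cross-polytope with vertices $\pm w_i{\bf e}_i$. In general its facets are sheared, independently over each orthant of $\mathbb R^k$. We call a point {\it odd} if all its coordinates are odd integers.

\medskip\noindent
{\bf Step 1.} {\it $R_a$ is a polytope with no odd interior point.} The origin is interior to $R_a$. Given ${\bf x}$, choose any $\sigma_1,\ldots,\sigma_k$ with $\sigma_ix_i=|x_i|$. Then choose $\sigma_n$ so that $\sigma_n(x_n+\alpha_\sigma({\bf x}))\ge0$. For this $\sigma$ we have
$$f_\sigma({\bf x})=\sum_{i=1}^k\frac{|x_i|}{w_i}+\frac{|x_n+\alpha_\sigma({\bf x})|}{w_n}.\eqno(10)$$
If ${\bf x}\in R_a$, this gives $|x_i|\le w_i$ for $i\le k$ and $\sum_{i<k}|x_i|\le w_{k-1}$. Hence $|x_n|\le w_n+Aw_{k-1}/2$, and
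$$R_a\subseteq[-2t_k,2t_k]^n.\eqno(11)$$
If ${\bf x}$ is odd, then $x_n+\alpha_\sigma({\bf x})$ is odd, because $J$ consists of even integers. By (7) and (10) we get $f_\sigma({\bf x})\ge1$, so ${\bf x}$ is not interior to $R_a$.

\medskip\noindent
{\bf Step 2.} {\it For each $\sigma$, the set $R_a\cap\{f_\sigma=1\}$ contains an $(n-1)$-simplex with vertices in $(2s)^{-1}\mathbb Z^n$ and with an odd point in its relative interior.} Regard $\sigma$ as a vector and, for $1\le i\le n$, put
$${\bf q}_i=\tfrac12(\sigma+\sigma_iw_i{\bf e}_i),\qquad{\bf p}_i={\bf q}_i-\alpha_\sigma({\bf q}_i){\bf e}_n.$$
The points ${\bf p}_i$ are affinely independent and belong to $(2s)^{-1}\mathbb Z^n$. By (7),
$$\sum_{i=1}^n\frac{{\bf p}_i}{w_i}=\sigma-\alpha_\sigma(\sigma){\bf e}_n$$
is a convex combination with positive coefficients, and it is an odd point.

It remains to show that $f_\sigma({\bf p}_i)=1$ and ${\bf p}_i\in R_a$. Fix $i$ and write ${\bf q}_i={\bf q}=(q_1,\ldots,q_n)$. We have $\sigma_jq_j\ge\frac12$ for all $j$, and $\sum_j\sigma_jq_j/w_j=1$ by (7). For $\tau\in\{-1,1\}^n$,
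$$f_\tau({\bf p}_i)=\sum_{j=1}^n\frac{\tau_jq_j}{w_j}+\tau_n\,\frac{\alpha_\tau({\bf q})-\alpha_\sigma({\bf q})}{w_n}.\eqno(12)$$
If $\tau_j=\sigma_j$ for all $j\le k$, the last term vanishes. Then $f_\tau({\bf p}_i)\le1$, with equality for $\tau=\sigma$. Otherwise $\tau_j\ne\sigma_j$ for some $j\le k$, and the sum in (12) is at most $1-1/w_k$. By (8), the last term is at most
$$\frac A{w_n}\sum_{j=1}^{k-1}|q_j|\le\frac A{w_n}\cdot\frac{k-1+w_{k-1}}2\le\frac{Aw_{k-1}}{w_n}=\frac1{w_k}.$$
So $f_\tau({\bf p}_i)\le1$ in this case as well.

\medskip\noindent
{\bf Step 3.} {\it $R_a$ determines $a$.} By Step 2, every inequality $f_\sigma\le1$ defines a facet. Thus $R_a$ determines the set of linear forms $f_\sigma$. By (8) we have $|a_i(\sigma)|/w_n<1/w_i$ for $i\le k-1$. Hence the signs of the coefficients of $f_\sigma$ are $\sigma_1,\ldots,\sigma_n$. Once $\sigma$ is known, the coefficients give $a_i(\sigma)$.

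\medskip\noindent
{\bf Step 4.} Let $\mathcal A'$ be the set of those $a\in\mathcal A$ for which $a_1(\sigma)$ is not constant on $\{\sigma:\sigma_1=1\}$. {\it If $a\in\mathcal A'$, then $R_a$ is not a $2s$-polytope.}

Let $\mu$ be the maximum of $x_1$ on $R_a$. By (10), $\mu\le w_1$. Suppose that ${\bf x}\in R_a$ has $x_1=w_1$. Then (10) forces $x_2=\cdots=x_k=0$. It also forces $x_n+a_1(\sigma)w_1=0$ for every $\sigma$ with $\sigma_1=1$, which is impossible. So $\mu<w_1$.

On the other hand, we have $1<w_1\le2$ and $w_n/A>A^2\ge8s$. Therefore, for all $\sigma$,
$$f_\sigma\left(\left(w_1-\frac1{4s}\right){\bf e}_1\right)\le1-\frac1{4sw_1}+\frac{Aw_1}{2w_n}\le1-\frac1{8s}+\frac A{w_n}\le1.$$
Thus $w_1-\frac1{4s}\le\mu<w_1$. Since $w_1\in s^{-1}\mathbb Z$, it follows that $\mu\notin(2s)^{-1}\mathbb Z$, which proves the claim.

\medskip\noindent
{\bf Step 5.} We define
$$K_a=\tfrac12\bigl(R_a-(1,\ldots,1)\bigr),\qquad B_a=(K_a^\wedge)^\wedge\subset\mathbb R^d,\qquad P_a=B_a[s].$$
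The affine map taking $R_a$ to $K_a$ sends the odd points onto $\mathbb Z^n$, and $(2s)^{-1}\mathbb Z^n$ onto $(4s)^{-1}\mathbb Z^n$. By Steps 1 and 2, $K_a$ is $4s$-blocked. Applying Lemma 6 twice, we see that $B_a$ is $s$-blocked. Moreover, $B_a$ is an $s$-polytope if and only if $R_a$ is a $2s$-polytope.

By Lemma 5 and Steps 3 and 4, the polytopes $P_a$ with $a\in\mathcal A'$ are pairwise distinct, weakly maximal and not strongly maximal. At least half of the members of $\mathcal A$ belong to $\mathcal A'$, so (9) gives
$$|\mathcal A'|\ge\tfrac12|J|^{(k-1)2^k}\ge\tfrac12(s+1)^{(d-4)4^{d-5}}.\eqno(13)$$

Finally, as in the lower bounds for Arnold's problem \cite{Ar,Z}, we divide by a bound for the number of these polytopes in one equivalence class. By (11), all $P_a$ lie in the cube $[-5t_k,5t_k]^d$. This cube contains at most $(11st_k)^d$ points of $s^{-1}\mathbb Z^d$. An equivalence from a fixed $P_a$ to another member of the family is determined by the images of $d+1$ affinely independent vertices of $P_a$. Hence a class contains at most $(11st_k)^{d(d+1)}$ members of the family.

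Since $t_{i+1}+1\le(t_i+1)^2$, we have $t_k<(s+2)^{2^{k-1}}$. Together with (13), this yields
$$\log\bigl(\ell(d,s)-m(d,s)\bigr)\ge\left((d-4)4^{d-5}-O(d^22^d)\right)\log(s+1),$$
with an absolute implied constant. Theorem 1 follows.\hfill$\square$

\section*{4. Proof of Theorem 2}

The upper bound follows from Lemma 4. For the lower bound we keep the notation of Section 3 and choose shears which fit together along the walls of the orthants.

For $b\in J^{k-1}$, put $b_k=0$ and define $a=a^b\in\mathcal A$ by $a_i(\sigma)=b_i\sigma_i$. For $\varepsilon=\pm1$ let
$${\bf u}_i^\varepsilon=\varepsilon w_i{\bf e}_i-b_iw_i{\bf e}_n\quad(1\le i\le k),\qquad{\bf u}_n^\varepsilon=\varepsilon w_n{\bf e}_n.$$
We claim that these $2n$ points are the vertices of $R_a$.

If $\tau_i=\varepsilon$, then $f_\tau({\bf u}_i^\varepsilon)=1$. If $\tau_i=-\varepsilon$, then (8) gives $f_\tau({\bf u}_i^\varepsilon)\le-1+Aw_{k-1}/w_n<1$. So all these points belong to $R_a$. Conversely, for ${\bf x}\in R_a$ and $\sigma$ as in (10), we have
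$${\bf x}=\sum_{i=1}^k\frac{|x_i|}{w_i}\,{\bf u}_i^{\sigma_i}+\frac{|x_n+\alpha_\sigma({\bf x})|}{w_n}\,{\bf u}_n^{\sigma_n}.$$
The coefficients have sum at most $1$, and the origin is the midpoint of ${\bf u}_n^{1}$ and ${\bf u}_n^{-1}$. Hence $R_a$ is the convex hull of the $2n$ points. Among them, ${\bf u}_i^\varepsilon$ is the only one lying on all facets $\{f_\tau=1\}$ with $\tau_i=\varepsilon$, so it is a vertex. This proves the claim.

In particular, $R_a$ is a $2s$-polytope. By Step 5 and Lemma 5, $B_a$ is a strongly maximal $s$-polytope. It has $2n+2=2d-2$ vertices.

For $i\le k-1$ we have the affine dependence
$${\bf u}_i^{1}+{\bf u}_i^{-1}=\left(1-\frac{b_iw_i}{w_n}\right){\bf u}_n^{1}+\left(1+\frac{b_iw_i}{w_n}\right){\bf u}_n^{-1}.$$
The corresponding vertices of $B_a$ satisfy the same relation, and so do their images under any affine bijection. Therefore, if $B_{a^b}$ is equivalent to a fixed polytope, the induced labelling of the vertices of that polytope determines $b$. So each equivalence class arises from at most $(2d-2)!$ vectors $b$. By (9),
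$$\log m(d,s)\ge(d-4)2^{d-7}\log(s+1)-\log\bigl((2d-2)!\bigr).$$
For large $d$ this is $\gg d\,2^d\log(s+1)$, and Theorem 2 is proved.\hfill$\square$

\medskip\noindent
{\bf Remark 1.} In Section 3 the $2^k$ shears are independent. This is possible because only the simplices of Step 2 need to have small denominators, while the vertices of $R_a$ are left uncontrolled. We do not know how much of this freedom survives when the vertices must have small denominators as well.

\medskip\noindent
{\bf Problem 1.} {\it Determine the order of $\log m(d,s)$. In particular, does $m(d,1)/\ell(d,1)$ tend to zero as $d\to\infty$?}

\end{document}
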